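\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V_n}
\newcommand{\Vo}{\mathcal V_n^{\circ}}
\newcommand{\Vs}{\mathcal V_n^{\star}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avo}[1]{\langle #1\rangle_{\circ}}
\newcommand{\avs}[1]{\langle #1\rangle_{\star}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A variational proof of aging]{A variational proof of aging in
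Metropolis dynamics of a truncated REM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gayrard's theorems on Metropolis dynamics of the
truncated Random Energy Model: almost surely in the environment, the clock
process converges in the $J_1$ topology to a stable subordinator, and the
overlap obeys the arcsine law. All time scales and temperatures of the
original statements are covered, under a weaker condition on the truncation.
The Laplace transform of the clock is expressed through powers of a
self-adjoint matrix, whose top eigenvalue is located by comparing Dirichlet
forms with that of simple random walk. The same estimate gives independence
of the increments, tightness, and the scaling limit of the number of jumps.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

A system is said to age when the time it needs to forget its state grows with
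the time for which it has already evolved. Bouchaud's trap model \cite{Bou}
explains this by heavy-tailed waiting times in deep valleys of the energy
landscape, and the Random Energy Model (REM) of Derrida \cite{Der} is the
simplest spin glass on which the explanation can be tested. The first rigorous
results concerned Random Hopping dynamics, which is a time change of simple
random walk \cite{BBG}. Ben Arous and \v Cern\'y \cite{BC} then traced aging
to the convergence of this time change, the \emph{clock process}, to a stable
subordinator. General convergence criteria, built on a theorem of Durrett and
Resnick \cite{DR}, were given in \cite{G12,BG}.

Metropolis dynamics is harder because its trajectories depend on the energies.
Mathieu and Mourrat \cite{MM} treated a weakly asymmetric dynamics, and
Gayrard \cite{G14} proved aging for Metropolis dynamics of a truncated REM.
The untruncated model was studied later by \v Cern\'y and Wassmer \cite{CW}
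and by Gayrard \cite{G19}, using other clocks. In \cite{G14} the criteria of
\cite{G12,BG} are checked through a spectral analysis of each valley, a mixing
bound by canonical paths, estimates on hitting times and local times, and an
ergodic theorem for each of two auxiliary clocks.

The present paper reproves the results of \cite{G14} without any of these
steps. The dynamics is governed by conductances that are at least those of
simple random walk, and equal to them outside the valleys. An \emph{upper}
bound on the Dirichlet form is therefore obtained from test functions that are
constant on valleys, and a \emph{lower} bound by replacing all conductances
with those of simple random walk. The two bounds match to leading order, and
neither depends on how the process moves inside a valley. We make no claim
about the untruncated model.

\subsection{The setting}

Let $\cV=\{-1,1\}^n$, with graph distance $\dist$, and write $x\sim y$ for
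neighbors. The environment is a family $(g(x),x\in\cV)$ of independent standard
Gaussian variables under a law $\bP$, with expectation $\bE$. Fix $\beta>0$ and
$c_\star>0$, and define $u_n$ by $\bP(g(x)\le -u_n)=n^{-c_\star}$. We always
take $n$ large, so that $u_n>0$. A vertex is \emph{occupied} if
$g(x)\le-u_n$. The truncated Hamiltonian $H_n(x)$ equals $\sqrt n\,g(x)$ at
occupied vertices and $0$ elsewhere. The Boltzmann weights before and after
truncation are
\begin{equation}
w(x)=e^{-\beta\sqrt n\,g(x)},\qquad \tau(x)=e^{-\beta H_n(x)}\ge 1 .
\end{equation}
Metropolis dynamics is the Markov process $X_n$ that jumps from $x$ to each
$y\sim x$ at rate $n^{-1}e^{-\beta[H_n(y)-H_n(x)]^+}$. Let $\lambda_n(x)$ be
the total rate at $x$ and $J_n$ the jump chain. The holding times are
$e_i/\lambda_n(J_n(i))$, where the $e_i$ are independent mean one exponential
variables, independent of $J_n$.

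Let $\Vs$ be the set of occupied vertices having an occupied neighbor, and let
$\Vo=\cV\setminus\Vs$. The process starts from the uniform distribution on
$\Vo$. Its law in a fixed environment is $\cP$, with expectation $\cE$; a
subscript $x$ indicates a start at $x$. Given time scales $a_n$ and $c_n$, set
\begin{equation}
\begin{aligned}
K_n(t)&=\min\Bigl\{k\ge0:\ \sum_{i<k}\one_{\{J_n(i)\in\Vo\}}
=\lfloor a_nt\rfloor\Bigr\},\\
S_n(t)&=\frac1{c_n}\sum_{i<K_n(t)}\frac{e_i}{\lambda_n(J_n(i))}.
\end{aligned}
\end{equation}
Aging is measured by the overlap
$\mathcal C_n(t,s)=n^{-1}\bigl(X_n(c_nt),X_n(c_n(t+s))\bigr)$, where
$(\cdot,\cdot)$ is the Euclidean scalar product.

\subsection{Results}

Put $\beta_c(\varepsilon)=\sqrt{2\varepsilon\log2}$ and
$\alpha(\varepsilon)=\beta_c(\varepsilon)/\beta$. Throughout,
$0<\varepsilon<1$ is fixed and
\begin{equation}\label{scales}
\frac{\log a_n}{n\log 2}\to\varepsilon,\qquad a_n\,\bP(w(x)\ge c_n)\to1 .
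\end{equation}
For $0<\gamma<1$, let $S^{(\gamma)}$ be the driftless subordinator whose L\'evy
measure has tail $\nu(u,\infty)=\gamma\Gamma(\gamma)u^{-\gamma}$. Its Laplace
exponent is
\begin{equation}\label{psi}
\psi_\gamma(\theta)=\Gamma(1+\gamma)\Gamma(1-\gamma)\,\theta^\gamma
=\int_0^\infty\frac{\theta\,v^{-\gamma}}{(1+\theta v)^2}\,dv .
\end{equation}
The symbol $\Rightarrow_{J_1}$ stands for convergence in law under $\cP$ in
$D([0,\infty))$ with the $J_1$ topology.

\begin{theorem}[Clock process]\label{T1}
Let $c_\star>2$ and $\beta>\beta_c(\varepsilon)$. Then, $\bP$-almost surely,
\[
S_n\Rightarrow_{J_1}S^{(\alpha(\varepsilon))}.
\]
\end{theorem}

\begin{theorem}[Number of jumps]\label{T2}
Let $c_\star>2$.

\textup{(i)} If $\beta>2\beta_c(\varepsilon/2)$ and
$\sqrt{na_n}\,\bP(w(x)\ge(n-1)b_n)\to1$, then, $\bP$-almost surely,
\[
b_n^{-1}K_n\Rightarrow_{J_1}S^{(2\alpha(\varepsilon/2))}.
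\]

\textup{(ii)} If $\beta<2\beta_c(\varepsilon/2)$ and
$b_n\sim 2a_ne^{n\beta^2/4}/(\beta\sqrt{\pi n})$, then, $\bP$-almost surely,
for all $t_0,\delta>0$,
\[
\sum_n\cP\Bigl(\sup_{t\le t_0}|b_n^{-1}K_n(t)-t|>\delta\Bigr)<\infty .
\]
In particular $b_n^{-1}K_n(t)\to t$ locally uniformly, $\cP$-almost surely.
\end{theorem}

\begin{theorem}[Correlation function]\label{T3}
Under the assumptions of Theorem \ref{T1}, with $\alpha=\alpha(\varepsilon)$,
$\bP$-almost surely, for all $\rho\in(0,1)$ and $t,s>0$,
\begin{equation}\label{asl}
\lim_{n\to\infty}\cP\bigl(\mathcal C_n(t,s)\ge1-\rho\bigr)
=\frac{\sin\alpha\pi}{\pi}\int_0^{t/(t+s)}u^{\alpha-1}(1-u)^{-\alpha}\,du .
\end{equation}
\end{theorem}

\begin{remark}
These are Theorems 1.1--1.3 of \cite{G14}, where $c_\star>3$ is assumed. A
remark in Section \ref{S2} extends them to all $c_\star>1$. In the arXiv
version of \cite{G14}, the sequence $b_n$ of Theorem \ref{T2}(ii) is half of
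ours. The exact formulas \eqref{moments} and \eqref{kac} below show that the
factor $2$ is needed.
\end{remark}

Several ingredients come from earlier work. The chain observed on $\Vo$, and
the fact that $K_n$ is driven by pairs of adjacent deep vertices, are from
\cite{G14}. That weights bounded below yield a spectral gap by comparison with
simple random walk is exploited in \cite{MM}. Laplace transforms of clocks are
used in \cite{BC,CW}. The variational description of a chain observed on a
subset is standard in metastability, see \cite{BL}, and our use of the top
eigenvalue is modeled on the exponential approximation of rare hitting times by
Aldous and Brown \cite{AB}. Theorem \ref{T3} follows the arcsine scheme of
\cite{BC}. What we add is the pair of matching bounds in Lemmata \ref{upper}
and \ref{sparse}, and the observation that they alone imply $J_1$ convergence.

Section \ref{S2} contains the estimates on the environment. In Section
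\ref{S3} we state a convergence theorem for a fixed environment and deduce
Theorems \ref{T1} and \ref{T2}(i). That theorem is proved in Section \ref{S4}.
Sections \ref{S5} and \ref{S6}, which are independent of each other, prove
Theorems \ref{T3} and \ref{T2}(ii).

\section{Properties of the landscape}\label{S2}

\subsection{Cells and conductances}

Partition $\cV$ into \emph{cells}: these are the connected components of the
occupied set, and the singletons formed by unoccupied vertices. Thus $\Vs$ is
the union of the cells of size at least two. Set
\[
\kappa(x,y)=n^{-1}\min(\tau(x),\tau(y))\one_{\{x\sim y\}},\qquad
\kappa(x)=\sum_y\kappa(x,y).
\]
The jump rates are $\kappa(x,y)/\tau(x)$. Hence $\lambda_n=\kappa/\tau$, and
$J_n$ has transition probabilities $\kappa(x,y)/\kappa(x)$. Since $\tau\ge1$,
with equality at unoccupied vertices, for $x\sim y$ we have
\begin{equation}\label{cond}
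\kappa(x,y)\ge 1/n,\quad\text{with equality if $x$ and $y$ lie in different
cells.}
\end{equation}
In particular $\kappa=1$ on $\Vo$.

We write $\av f=2^{-n}\sum_{x\in\cV}f(x)$, and $\avo f$, $\avs f$ for the same
expression with the sum restricted to $\Vo$, $\Vs$. As
$\bE\avs1\le n^{-c_\star}$, we have $\bP$-almost surely
\begin{equation}\label{vol}
\sum_n\bigl(1-\avo1\bigr)<\infty .
\end{equation}
For a function $U$ on $\cV$, let $\bar U(x)$ be its average over the cell of
$x$. Call a set \emph{$L$-sparse} if it has at most $L$ points in every ball of
radius $4$. Finally, put
\[
\varphi(v)=\frac{v}{1+v},\qquad v\ge0 .
\]
This function is increasing, concave, subadditive, and at most $\min(1,v)$.

\subsection{Deep vertices and deep edges}

The two clocks are treated together by means of a parameter $m\in\{1,2\}$;
only $m=1$ is needed for Theorems \ref{T1} and \ref{T3}. Let $\cB$ be the
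family of all singletons of $\cV$ if $m=1$, and of all edges if $m=2$. For
$B\in\cB$, let $w(B)$ and $\tau(B)$ be the minima of $w$ and $\tau$ on $B$.
Call $B$ occupied if all its vertices are, and then denote by $C(B)$ the cell
containing it.

Let $\bar a_n=(n^{m-1}a_n)^{1/m}$, so that $\bar a_n^m/|\cB|=m2^{-n}a_n$. Let
$\bar c_n$ and $\theta_n$ be deterministic sequences with
$\bar a_n\bP(w(x)\ge\bar c_n)\to1$ and $\theta_n\to\theta>0$. Define
\begin{equation}\label{pot}
U(x)=\frac{\theta_n}{\bar c_n}\sum_{B\ni x}\tau(B),\qquad
T_n=\{x:\ w(x)\ge\bar c_n/n\}.
\end{equation}

\begin{proposition}\label{land}
Assume that $c_\star>2$ and $\gamma:=m\alpha(\varepsilon/m)<1$. There is a
constant $L$ such that, $\bP$-almost surely, $T_n$ is $L$-sparse for large $n$
and
\begin{equation}\label{land1}
\liminf_n a_n\av{\one_{T_n}\varphi(U)}\ge\psi_\gamma(\theta)\ge
\limsup_n a_n\av{\varphi(\bar U)} .
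\end{equation}
If $m=1$, then moreover $a_n\avs{\varphi(\bar U)}\to0$ almost surely, and
$a_n\bE\varphi(U(x))$ is bounded.
\end{proposition}

\begin{proof}
\emph{Gaussian tails.} Let $\bar\Phi$ be the standard Gaussian tail function
and $z_n=\log\bar c_n/(\beta\sqrt n)$. Then
$z_n\sim\beta_c(\varepsilon/m)\sqrt n$, that is,
$n^{-1}\log\bar c_n\to2\varepsilon\log2/\gamma$. In particular
$na_n/\bar c_n\to0$. Consider
\[
F_n(v):=\bar a_n\bP(w(x)\ge v\bar c_n)
=\bar a_n\bar\Phi\bigl(z_n+\log v/(\beta\sqrt n)\bigr).
\]
The function $\log\bar\Phi$ is concave, and its derivative at $z$ is asymptotic
to $-z$ as $z\to\infty$. Hence $F_n(v)\to v^{-\gamma/m}$. Bounding
$\log\bar\Phi$ by its tangent at $z_n$ also gives $F_n(v)\le2v^{-\alpha_n}$ for
all $v>0$, with $\alpha_n\to\gamma/m$. Set
$y(B)=\varphi(\theta_nw(B)/\bar c_n)$. By \eqref{psi} and dominated
convergence,
\begin{equation}\label{mean}
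\bar a_n^m\,\bE y(B)=\int_0^\infty\frac{\theta_nF_n(v)^m}{(1+\theta_nv)^2}\,dv
\longrightarrow\psi_\gamma(\theta).
\end{equation}
The limit is the same for $y(B)\one_{\{B\subset T_n\}}$, since the indicator
replaces $F_n(v)$ by $F_n(\max(v,1/n))$.

Next, $\bP(x\in T_n)=F_n(1/n)/\bar a_n\le2n/\bar a_n$ for large $n$. This is
less than $n^{-c_\star}$, so all vertices of $T_n$ are occupied. The
probability that $T_n$ is not $L$-sparse is at most
$2^n\bigl(2n(n+1)^4/\bar a_n\bigr)^{L+1}$, which is summable for an integer
$L\ge m/\varepsilon$.

\smallskip
\emph{Three sums.} Define
\[
Y_n=\frac m{2^n}\sum_{B}y(B),\quad
Y_n'=\frac m{2^n}\sum_{B\subset T_n}y(B),\quad
\Delta_n=\frac1{2^n}\sum_{B\text{ occupied}}(|C(B)|-m)\,y(B).
\]
By \eqref{mean}, the means of $a_nY_n$ and $a_nY_n'$ tend to
$\psi_\gamma(\theta)$. Their variances are $O(na_n2^{-n})$, because
$0\le y\le1$ and each $B$ meets at most $2n$ members of $\cB$. By Chebyshev's
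inequality and the Borel--Cantelli lemma, both converge almost surely to
$\psi_\gamma(\theta)$.

If $B$ is occupied, $|C(B)|-m$ is at most the number of self-avoiding paths
that start in $B$ and continue through $k\ge1$ occupied vertices outside $B$.
This number is independent of the environment on $B$, and its mean is at most
$m\sum_{k\ge1}(n^{1-c_\star})^k$. Thus $\bE[a_n\Delta_n]=O(n^{1-c_\star})$.
This is summable, so $a_n\Delta_n\to0$ almost surely.

\smallskip
\emph{Conclusion.} The sets $B\subset T_n$ that are themselves cells are
disjoint, and $\varphi(U)\ge y(B)$ on each of them. Hence
\[
\av{\one_{T_n}\varphi(U)}\ge Y_n'-m\Delta_n .
\]
An unoccupied $B$ has $\tau(B)=1$, and an occupied $B$ lies within one cell.
So, on a cell $C$,
\[
\bar U\le\frac{n\theta_n}{\bar c_n}
+\sum_{B\subset C\text{ occupied}}\frac{\theta_nw(B)}{\bar c_n}.
\]
By subadditivity,
$\av{\varphi(\bar U)}\le n\theta_n/\bar c_n+Y_n+\Delta_n$. This proves
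\eqref{land1}. For $m=1$, we have $\varphi(\bar U)\le\sum_{x\in C}y(\{x\})$ and
$|C|\le2(|C|-1)$ on every cell $C\subset\Vs$, whence
$\avs{\varphi(\bar U)}\le2\Delta_n$. The last claim follows from
$\varphi(U(x))\le\theta_n/\bar c_n+y(\{x\})$ and \eqref{mean}.
\end{proof}

\begin{remark}
The assumption $c_\star>2$ is used only to show that $a_n\Delta_n\to0$, and
this holds for all $c_\star>1$. Indeed, fix $k_0$ with $k_0(c_\star-1)>1$. In
the path bound on $a_n\Delta_n$, paths longer than $k_0$ make a contribution
with summable mean. The other paths make a contribution with mean $o(1)$. Its
variance is at most $n^{O(1)}a_n2^{-n}$, since the term indexed by $B$ is at
most $n^{O(1)}y(B)$ and depends only on vertices within distance $k_0$ of $B$.
\end{remark}

\section{A convergence theorem, and proofs of Theorems \ref{T1} and
\ref{T2}(i)}\label{S3}

Fix an environment for which $\avo1\to1$. For each $n$, let $(\xi_i,i\ge0)$ be
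nonnegative finite random variables that are independent given $J_n$, the
conditional law of $\xi_i$ being a function of $J_n(i)$ only. For $\theta>0$
define the \emph{potential} $U_\theta:\cV\to[0,\infty)$ by
\begin{equation}\label{defU}
\cE\bigl[e^{-\theta\xi_i}\bigm|J_n\bigr]
=\frac{\kappa}{\kappa+U_\theta}\bigl(J_n(i)\bigr),
\end{equation}
and consider the clock $\Sigma_n(t)=\sum_{i<K_n(t)}\xi_i$.

\begin{theorem}\label{crit}
Let $\Sigma$ be a subordinator with Laplace exponent $\psi$. Suppose that there
are a constant $L$ and sets $T_n$, $L$-sparse for large $n$, such that for
every rational $\theta>0$,
\begin{equation}\label{hyp}
\liminf_n a_n\av{\one_{T_n}\varphi(U_\theta)}\ge\psi(\theta)\ge
\limsup_n a_n\av{\varphi(\bar U_\theta)} .
\end{equation}
Then $\Sigma_n\Rightarrow_{J_1}\Sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\xi_i=e_i/(c_n\lambda_n(J_n(i)))$, so that $\Sigma_n=S_n$. As
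$\lambda_n=\kappa/\tau$, the potential is $U_\theta=\theta\tau/c_n$. This is
\eqref{pot} with $m=1$, $\bar c_n=c_n$ and $\theta_n=\theta$. By \eqref{vol}
and Proposition \ref{land}, Theorem \ref{crit} applies almost surely, with
$\psi=\psi_{\alpha(\varepsilon)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Take $\xi_i=1/b_n$, so that $\Sigma_n=K_n/b_n$ and
$U_\theta=(e^{\theta/b_n}-1)\kappa$. This is \eqref{pot} with $m=2$,
$\bar c_n=(n-1)b_n$ and $\theta_n=(1-1/n)b_n(e^{\theta/b_n}-1)\to\theta$.
Conclude in the same way, with $\psi=\psi_{2\alpha(\varepsilon/2)}$.
\end{proof}

\section{Convergence of clock processes: proof of Theorem \ref{crit}}
\label{S4}

\subsection{The transfer matrix}

Let $0=\sigma_0<\sigma_1<\cdots$ be the times at which $J_n$ is in $\Vo$, and
let $J^\circ_n(k)=J_n(\sigma_k)$. Then
\begin{equation}\label{defZ}
\Sigma_n(t)=\sum_{k<\lfloor a_nt\rfloor}Z_k,\qquad\text{where}\quad
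Z_0=\xi_0,\quad Z_k=\sum_{\sigma_{k-1}<i\le\sigma_k}\xi_i\quad(k\ge1).
\end{equation}
Fix $\theta$, and write $U=U_\theta$ and $q=\kappa/(\kappa+U)$. On $\Vo$ we
have $q=1/(1+U)=1-\varphi(U)$. For $x,y\in\Vo$ let
\[
M(x,y)=\cE_x\Bigl[\prod_{0<i<\sigma_1}q(J_n(i));\ J_n(\sigma_1)=y\Bigr].
\]
This is a sum over paths from $x$ to $y$ with interior in $\Vs$. Each path
contributes the product of the conductances of its edges, divided by the
product of $\kappa+U$ over its interior points. Hence $M$ is symmetric and
substochastic. For $U=0$ it is the transition matrix $Q$ of $J_n^\circ$, so
$J_n^\circ$ is stationary under $\cP$.

Define the \emph{transfer matrix} $R$ by $Rf=M(qf)$. It is substochastic, it is
self-adjoint for the scalar product $(f,f')_q=\avo{qff'}$, and by the Markov
property
\begin{equation}\label{FK}
R^k1(x)=\cE_x\,e^{-\theta(Z_1+\dots+Z_k)}.
\end{equation}

For $F:\cV\to\mathbb R$ put
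\[
\cD(F)=2^{-n}\sum_{\text{edges }\{x,y\}}\kappa(x,y)(F(x)-F(y))^2,\qquad
\cQ(F)=\cD(F)+\av{UF^2}.
\]
Let $A$ be the transition matrix of simple random walk on $\cV$, and
$\cD_0(F)=\av{F(F-AF)}$ its Dirichlet form. The eigenvalues of $A$ are
$1-2j/n$, $0\le j\le n$, and $1$ is simple. By \eqref{cond},
\begin{equation}\label{poinc}
\cD(F)\ge\cD_0(F)\ge\tfrac2n\av{(F-\av F)^2},
\end{equation}
and $\cD(F)=\cD_0(F)$ if $F$ is constant on cells. Both of our bounds come from
the identity
\begin{equation}\label{elem}
\min_{b\in\mathbb R}\{(a-b)^2+vb^2\}=\varphi(v)a^2,\qquad v\ge0,
\end{equation}
in which the minimum is attained at $b=(1-\varphi(v))a$, combined with the
Dirichlet principle.

\begin{lemma}\label{dirichlet}
For every $f:\Vo\to\mathbb R$,
\[
\avo{f(f-Mf)}=\min\bigl\{\cD(F)+\avs{UF^2}:\ F=f\text{ on }\Vo\bigr\}.
\]
\end{lemma}

\begin{proof}
The functional is convex and equals $\av{F\,\mathcal LF}$, for the symmetric
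operator
\[
\mathcal LF(x)=\sum_y\kappa(x,y)(F(x)-F(y))+\one_{\Vs}(x)U(x)F(x).
\]
Let $\sigma\ge0$ be the hitting time of $\Vo$ and take
$F(x)=\cE_x[f(J_n(\sigma))\prod_{i<\sigma}q(J_n(i))]$. Conditioning on the
first step gives $\mathcal LF=0$ on $\Vs$, so $F$ is a minimizer. It also gives
$\mathcal LF=f-Mf$ on $\Vo$, which identifies the minimum.
\end{proof}

\subsection{Two bounds on the transfer matrix}

\begin{lemma}\label{upper}
We have $\avo{1-M1}\le\avs{\varphi(\bar U)}$ and
$\avo{1-R1}\le\av{\varphi(\bar U)}$.
\end{lemma}

\begin{proof}
The function $f=\one_{\Vs}\varphi(\bar U)$ is nonnegative and constant on
cells. Therefore $\cD(1-f)=\cD_0(f)\le\av{f^2}$. Using $1-f$ as a test function
in Lemma \ref{dirichlet}, and then \eqref{elem}, we get
\[
\avo{1-M1}\le\avs{f^2+\bar U(1-f)^2}=\avs{\varphi(\bar U)}.
\]
Next, $1-R1=(1-M1)+M(1-q)$. Since $M$ is symmetric and substochastic,
$\avo{M(1-q)}\le\avo{1-q}=\avo{\varphi(\bar U)}$.
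\end{proof}

For the bound in the other direction, call a number $\Lambda\ge0$
\emph{admissible} if $\Lambda\av F^2\le\cQ(F)$ for all $F$.

\begin{lemma}\label{eigen}
If $\Lambda$ is admissible, the eigenvalues of $R$ lie in $[-1,r]$, where
$r=1-\Lambda/(1+n\Lambda)$.
\end{lemma}

\begin{proof}
By \eqref{poinc}, for every $F$,
\[
\Lambda\av{(1+U)F^2}
=\Lambda\av F^2+\Lambda\av{(F-\av F)^2+UF^2}\le(1+n\Lambda)\cQ(F).
\]
Given $f$, let $F$ be the minimizing extension of $qf$ from Lemma
\ref{dirichlet}. Then $(f,f)_q=\avo{(1+U)F^2}$ and $(f,Rf)_q=\avo{F\,MF}$.
Hence $(f,f-Rf)_q=\cQ(F)\ge(1-r)(f,f)_q$.
\end{proof}

\begin{lemma}\label{sparse}
If $T$ is $L$-sparse, then $\Lambda=\av{\one_T\varphi(U)}/(1+5L/n)$ is
admissible.
\end{lemma}

\begin{proof}
Let $G$ be the inverse of $I-A$ on functions of mean zero, extended by $0$ on
constants. For $\mu\le1-2/n$ we have
$(1-\mu)^{-1}\le1+\mu+\mu^2+\mu^3+\frac n2\mu^4$. So, as quadratic forms,
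\[
G\le I+A+A^2+A^3+\tfrac n2A^4 .
\]
All entries of $A$, $A^2$ and $A^3$ are at most $1/n$. Four spin flips can
cancel only in pairs, so the diagonal entries of $A^4$ are at most $3/n^2$. The
same bound then holds for all its entries, as $A^4$ is positive semidefinite.
By sparseness, the right-hand side restricted to $T\times T$ has row sums at
most $1+5L/n$. It is symmetric with nonnegative entries, and therefore
$\av{f\,Gf}\le(1+5L/n)\av{f^2}$ for $f$ supported in $T$.

Take $f=\one_T(F-\av F)$. The Cauchy--Schwarz inequality in an eigenbasis of
$A$ gives
\[
\av{f^2}^2=\av{f(F-\av F)}^2\le\av{f\,Gf}\,\cD_0(F),
\]
whence $\av{f^2}\le(1+5L/n)\cD_0(F)$. Finally, by \eqref{elem} and
\eqref{poinc},
\[
\av{\one_T\varphi(U)}\av F^2\le\av{f^2}+\av{UF^2}\le(1+5L/n)\cQ(F).\qedhere
\]
\end{proof}

\subsection{Finite-dimensional distributions}

Let $\theta$ be rational, and let $r$ be given by Lemmata \ref{eigen} and
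\ref{sparse} with $T=T_n$. Concavity gives
$\av{\varphi(U)}\le\av{\varphi(\bar U)}$, so both sequences in \eqref{hyp}
converge to $\psi(\theta)$. Consequently
\[
a_n(1-r)\to\psi(\theta),\qquad\avo{1-q}\to0,\qquad\avo q\to1 .
\]
For $\mu\in[-1,r]$ we have $(\mu^k-r^k)^2\le2k(r-\mu)$. The spectral theorem
and Lemma \ref{upper} thus yield
\[
\avo{q\,(R^k1-r^k)^2}\le2k\,(1,(r-R)1)_q
\le2k\bigl(\av{\varphi(\bar U)}-(1-r)\avo q\bigr)=o(k/a_n).
\]
The weight $q$ can be removed at a cost of $\avo{1-q}$. Hence, if $k/a_n\to t$,
\begin{equation}\label{L2}
\avo{\bigl(R^k1-e^{-t\psi(\theta)}\bigr)^2}\to0 .
\end{equation}

Let $0=t_0<t_1<\dots<t_j$, and let $\theta_1,\dots,\theta_j$ be positive
rationals. The term $Z_0$ tends to $0$ in probability, because
$\avo{1-q}\to0$, and may be dropped. By \eqref{FK}, the conditional Laplace
transform of an increment of $\Sigma_n$, given the past, is then $R^k1$
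evaluated at a uniform point of $\Vo$. By \eqref{L2} it converges in $L^2$ to a
constant. Removing the increments one at a time, starting with the last, we
obtain
\[
\cE\prod_{i=1}^je^{-\theta_i(\Sigma_n(t_i)-\Sigma_n(t_{i-1}))}
\longrightarrow\prod_{i=1}^je^{-(t_i-t_{i-1})\psi(\theta_i)}.
\]
By monotonicity this extends to real $\theta_i>0$. So the finite-dimensional
distributions of $\Sigma_n$ converge to those of $\Sigma$.

\subsection{Tightness}

For a horizon $t^*$, let $w''_n(\delta)$ be the supremum of
\[
\min\{\Sigma_n(t)-\Sigma_n(t'),\ \Sigma_n(t'')-\Sigma_n(t)\}
\]
over $0\le t'\le t\le t''\le t^*$ with $t''-t'\le\delta$. We use the following
classical criterion \cite[Theorems 13.3 and 16.7]{Bil}. If the
finite-dimensional distributions converge and the limit has no fixed
discontinuity, then $J_1$ convergence holds provided that, for each $t^*$,
$w''_n(\delta)\to0$ in probability as $n\to\infty$ and then $\delta\to0$.

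Take $\theta=1$ and $h(u)=1-e^{-u}$. By stationarity and Lemma \ref{upper},
$\cE h(Z_k)\le(\psi(1)+o(1))/a_n$, uniformly in $k\ge0$. For an interval $I$ of
length $2\delta$, let $k$ run over the indices of the jumps of $\Sigma_n$ in
$I$, and put
\[
\Xi_n(I)=\sum_kh(Z_k)-h\Bigl(\sum_kZ_k\Bigr).
\]
The convergence of the increments gives
\[
\limsup_n\cE\,\Xi_n(I)\le2\delta\psi(1)-\bigl(1-e^{-2\delta\psi(1)}\bigr)
\le2\delta^2\psi(1)^2 .
\]
Now cut $I$ at any point, and let $u$ and $v$ be the increments of $\Sigma_n$
on the two parts. Since $h$ is subadditive,
\[
h(u)h(v)=h(u)+h(v)-h(u+v)\le\Xi_n(I).
\]
Any triple $t',t,t''$ as above lies in one of the intervals
$I_j=[j\delta,(j+2)\delta]$, $0\le j\le t^*/\delta$. Hence
$h(w_n''(\delta))^2\le\sum_j\Xi_n(I_j)$, and
$\limsup_n\cE\,h(w_n''(\delta))^2=O(\delta)$. This proves Theorem
\ref{crit}.\qed

\section{The correlation function: proof of Theorem \ref{T3}}\label{S5}

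We use the notation of Section \ref{S4} for the clock $S_n$, with $\theta=1$.
Thus $U=\tau/c_n$, and we put $W=\varphi(U)$. Note that
$\mathcal C_n(t,s)\ge1-\rho$ means that the two positions are at distance at
most $\rho n/2$. We first show that deep vertices visited at well separated
times are far apart.

\begin{lemma}\label{far}
$\bP$-almost surely, for all $\rho,\delta\in(0,1)$,
\[
\sum_{j,k}\cE\Bigl[W(J_n^\circ(j))\,W(J_n^\circ(k));\
\dist(J_n^\circ(j),J_n^\circ(k))\le\rho n/2\Bigr]\to0,
\]
where the sum is over $j\ge0$ and $j+\delta a_n\le k\le a_n/\delta$.
\end{lemma}

\begin{proof}
Let $\avo f=0$. Lemma \ref{dirichlet} with zero potential and \eqref{poinc}
give, for some extension $F$ of $f$,
\[
\avo{f(f-Qf)}=\cD(F)\ge\tfrac2n\avo{(f-\av F)^2}\ge\tfrac2n\avo{f^2}.
\]
Hence $e^{v(Q-I)}(x,y)\le|\Vo|^{-1}+e^{-2v/n}$ for $v\ge0$. For large $n$ and
$\delta a_n\le i\le a_n/\delta$, the Gamma density $e^{-v}v^i/i!$ gives mass at
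least $1/2$ to $[\delta a_n/2,2a_n/\delta]$, by Chebyshev's inequality. So
\[
\sum_{\delta a_n\le i\le a_n/\delta}Q^i(x,y)
\le2\int_{\delta a_n/2}^{2a_n/\delta}e^{v(Q-I)}(x,y)\,dv=O(a_n2^{-n}),
\]
uniformly in $x,y$. The sum in the lemma is therefore at most a constant,
depending on $\delta$, times
\[
\Theta_n(\rho)=a_n^2\,4^{-n}\sum_{x,y:\ \dist(x,y)\le\rho n/2}W(x)W(y).
\]
The variables $W(x)\in[0,1]$ are independent, and $\bE W(x)=O(1/a_n)$ by
Proposition \ref{land}. By Hoeffding's inequality, a ball of radius $\rho n/2$
has at most $2^ne^{-n(1-\rho)^2/2}$ points. Separating the terms $x=y$, we get
$\bE\Theta_n(\rho)=O(e^{-n(1-\rho)^2/2}+a_n2^{-n})$, which is summable. Thus
$\Theta_n(\rho)\to0$ almost surely for all rational $\rho$, and by monotonicity
for all $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix an environment in which \eqref{vol} and the conclusions of Theorem
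\ref{T1}, Proposition \ref{land} and Lemma \ref{far} hold. Write
$S=S^{(\alpha)}$ and $\ell(u)=\inf\{v:S(v)>u\}$. We recall two facts
\cite[Chapter III]{Ber}. For each $u>0$, almost surely,
$S(\ell(u)-)<u<S(\ell(u))$. Also, the probability that $S(\ell(t))>t+s$ is the
right-hand side of \eqref{asl}; this is the Dynkin--Lamperti arcsine law.

Define $k_n(u)$ by $\sum_{k<k_n(u)}Z_k\le u<\sum_{k\le k_n(u)}Z_k$. At a
nondecreasing path that jumps strictly across $u$, the passage time and the
values just before and after it are $J_1$-continuous functionals. So, by
Theorem \ref{T1}, jointly for $u\in\{t,t+s\}$ and in law,
\begin{equation}\label{passage}
\Bigl(\frac{k_n(u)}{a_n},\ \sum_{k<k_n(u)}Z_k,\ \sum_{k\le k_n(u)}Z_k\Bigr)
\longrightarrow\bigl(\ell(u),\,S(\ell(u)-),\,S(\ell(u))\bigr).
\end{equation}
Since $S(\ell(t))\ne t+s$ almost surely, $\cP(k_n(t)=k_n(t+s))$ converges to
the right-hand side of \eqref{asl}.

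Write $Z_k=Z_k^\star+\xi_{\sigma_k}$. Here $Z_k^\star$ is the rescaled time
spent in $\Vs$ just before the visit to $J_n^\circ(k)$. Let $\mathcal G_\delta$
be the event that
\begin{itemize}
\item[(a)] $k_n(t+s)\le a_n/\delta$, and $k_n(t+s)-k_n(t)$ is either $0$ or at
least $\delta a_n$;
\item[(b)] $u-\sum_{k<k_n(u)}Z_k>2\delta$ for $u\in\{t,t+s\}$;
\item[(c)] $Z_k^\star\le\delta$ for all $k\le a_n/\delta$.
\end{itemize}
By \eqref{passage}, the probabilities of (a) and (b) tend to $1$ as
$n\to\infty$ and then $\delta\to0$. So does that of (c), by a union bound:
$Z_0^\star=0$, and for $k\ge1$ Lemma \ref{upper} and Proposition \ref{land}
give $\cE h(Z_k^\star)=\avo{1-M1}/\avo1=o(1/a_n)$.

On $\mathcal G_\delta$, for $u\in\{t,t+s\}$, we have
$X_n(c_nu)=J_n^\circ(k_n(u))$ and $\xi_{\sigma_{k_n(u)}}>\delta$. If
$k_n(t)=k_n(t+s)$, it follows that $\mathcal C_n(t,s)=1$. If instead
$k_n(t)\ne k_n(t+s)$ and $\mathcal C_n(t,s)\ge1-\rho$, then there is a pair
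$j,k$ as in Lemma \ref{far} with
\[
\xi_{\sigma_j}>\delta,\qquad\xi_{\sigma_k}>\delta,\qquad
\dist(J_n^\circ(j),J_n^\circ(k))\le\rho n/2 .
\]
Given $J_n$, the variables $h(\xi_{\sigma_k})$ are independent with means
$W(J_n^\circ(k))$. The probability that such a pair exists is thus at most
$h(\delta)^{-2}$ times the sum in Lemma \ref{far}, and tends to $0$. Letting
$n\to\infty$ and then $\delta\to0$ proves \eqref{asl}.
\end{proof}

\section{The number of jumps below the critical line: proof of Theorem
\ref{T2}(ii)}\label{S6}

Let $B$ be an edge and $p\in[1,2]$. For independent standard Gaussian variables
$g,g'$, a shift of $g$ gives
$\bE e^{z\min(g,g')}=2e^{z^2/2}\bP(g+z<g')$. Hence
\begin{equation}\label{moments}
\bE\,w(B)^p=2e^{np^2\beta^2/2}\,\bar\Phi\bigl(p\beta\sqrt{n/2}\bigr)
\sim\frac{2e^{np^2\beta^2/4}}{p\beta\sqrt{\pi n}} .
\end{equation}
The same asymptotics holds for $\bE\tau(B)^p$, because $\tau(B)=w(B)$ unless
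both are at most $e^{\beta\sqrt n\,u_n}=e^{o(n)}$. The assertion is unchanged
when $b_n$ is replaced by an equivalent sequence, so we take $b_n=a_n\mu_n$
with $\mu_n=\bE\tau(B)$. By assumption $\beta^2/4<\varepsilon\log2$. Fix
$p\in(1,2]$ with $p\beta^2/4<\varepsilon\log2$. Then
\[
\eta_n:=a_n^{1-p}\mu_n^{-p}\,\bE\tau(B)^p
=\exp\bigl\{-n(p-1)(\varepsilon\log2-p\beta^2/4)+o(n)\bigr\}
\]
is exponentially small. Below, $x_n\approx x$ means $\sum_n|x_n-x|<\infty$. For
instance, $\avo1\approx1$ almost surely, by \eqref{vol}.

\smallskip
\emph{The mean.} Grouping edges by direction, we see that $\av\kappa$ is an
average of $n$ empirical means, each of $2^{n-1}$ independent copies of
$\tau(B)$. The inequality of von Bahr and Esseen \cite{vBE} states that
$\bE|\sum\zeta_i|^p\le2\sum\bE|\zeta_i|^p$ for independent centered variables.
As $a_n\le2^n$, it gives $\bE|\av\kappa/\mu_n-1|^p=O(\eta_n)$. Hence
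$\av\kappa/\mu_n\approx1$ almost surely. The invariant measure of $J_n$ is
proportional to $\kappa$, so Kac's formula for mean return times reads
$\cE\sigma_1=\av\kappa/\avo1$. With $\Sigma_n=K_n/b_n$, $t>0$ and
$k=\lfloor a_nt\rfloor$, we obtain
\begin{equation}\label{kac}
\cE\Sigma_n(t)=\frac1{b_n}\Bigl(1+(k-1)\frac{\av\kappa}{\avo1}\Bigr)\approx t .
\end{equation}

\emph{The Laplace transform.} Use Section \ref{S4} with $\xi_i=1/b_n$ and
$\theta=2$, so that $U=(e^{2/b_n}-1)\kappa$ and $a_n\av U\approx2$. By
\eqref{poinc} and \eqref{elem},
\[
n\cQ(F)\ge\av{(F-\av F)^2+nUF^2}\ge\av{\varphi(nU)}\av F^2 .
\]
Thus $\Lambda=\av{\varphi(nU)}/n$ is admissible. Moreover
$0\le\av U-\Lambda=\av{U\varphi(nU)}\le n\av{U^p}$, and
$a_n\bE\av{U^p}=O(\eta_n)$ by Jensen's inequality. So, almost surely,
$a_n\Lambda\approx2$, and the number $r$ of Lemma \ref{eigen} satisfies
$a_n(1-r)\approx2$. Since $R$ has nonnegative entries, its spectral radius is
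an eigenvalue (Perron--Frobenius), and is therefore at most $r$. Hence
\begin{equation}\label{lap}
\cE e^{-2\Sigma_n(t)}=\frac{(1,R^{k-1}1)_q}{\avo1}
\le e^{-(k-1)(1-r)}\approx e^{-2t}.
\end{equation}

\emph{Conclusion.} By Jensen's inequality,
\[
\cE\bigl(e^{-\Sigma_n(t)}-e^{-t}\bigr)^2
\le\cE e^{-2\Sigma_n(t)}-2e^{-t}e^{-\cE\Sigma_n(t)}+e^{-2t}.
\]
By \eqref{kac} and \eqref{lap}, the left-hand side is summable in $n$ for every
$t>0$, outside a $\bP$-null set that does not depend on $t$. So is
$\cP(|\Sigma_n(t)-t|>\delta)$, for every $\delta>0$. As $\Sigma_n$ is
nondecreasing, the supremum over $t\le t_0$ is controlled by finitely many
values of $t$. This completes the proof.\qed

\end{document}
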